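\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\def\rn{\mathbb{R}^N}
\def\sph{\mathbb{S}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\vr{\varrho}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\bF{\mathbf{F}}
\def\bS{\mathbf{S}}
\def\bc{\mathbf{c}}
\def\bn{\mathbf{n}}
\def\dd{\,\mathrm{d}}

\title{Infinitely many nodal solutions to a zero mass scalar field equation in exterior domains without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

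\begin{document}
\maketitle

\begin{abstract}
We study the equation
$$-\Delta u+V(x)u=f(u),\qquad u\in D^{1,2}_0(\Omega),$$
where $V$ has compact support and $f$ belongs to a class of double-power nonlinearities containing $|u|^{q-2}u/(1+|u|^{q-p})$ for all $2<p<2^*<q$. If $V\geq0$, we prove that there are infinitely many sign-changing solutions in every exterior domain $\Omega$ of $\rn$, $N\geq3$. No symmetry, smallness or regularity of the complement is required. Potentials of either sign are allowed if the data are invariant under a finite group without nonzero fixed vectors. The solutions consist of many negative spikes confined by a low and wide positive plateau.
\end{abstract}

\section{Introduction}

We are interested in the number of sign-changing solutions of
\begin{equation}\label{eq:problem}
-\Delta u+V(x)u=f(u),\qquad u\in D^{1,2}_0(\Omega).
\end{equation}
Here $\Omega$ is an exterior domain in $\rn$, $N\geq3$, that is, a domain with bounded complement, and $D^{1,2}_0(\Omega)$ is the completion of $C_c^\infty(\Omega)$ in the norm $\|u\|:=(\int|\nabla u|^2)^{1/2}$. The potential vanishes at infinity. With respect to the exponent $2^*:=\frac{2N}{N-2}$, the function $f$ is supercritical for small values of $u$ and subcritical for large ones. The solutions are the critical points of
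$$I_V(u):=\frac12\int_\Omega(|\nabla u|^2+Vu^2)-\int_\Omega F(u),\qquad F(s):=\int_0^sf.$$
We write $I_\infty$ for the energy of the limit problem
\begin{equation}\label{eq:limit}
-\Delta u=f(u),\qquad u\in D^{1,2}(\rn).
\end{equation}

Positive solutions have been studied extensively. A radial ground state of \eqref{eq:limit} was found by Berestycki and Lions \cite{bl}, and Clapp and Maia \cite{cm} treated decaying potentials in $\rn$. For $V=0$, a positive solution was obtained by Benci and Micheletti \cite{bm} outside a small obstacle and by Khatib and Maia \cite{km} outside a general one. Positive multipeak solutions outside large balls appear in \cite{cmp1}.

The known results on sign-changing solutions rely on symmetry. For the problem in $\rn$ we refer to Mederski \cite{me} and to Clapp, Maia and Pellacci \cite{cmp2}. The work closest to ours is that of Clapp and Culebro \cite{cc}, whose hypotheses are the following.
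\begin{itemize}
\item[$(V_1)$] $V\in L^{N/2}(\rn)\cap L^{r_0}(\rn)$ with $r_0>N/2$, and $\int|V^-|^{N/2}<S^{N/2}$, where $S$ is the best Sobolev constant.
\item[$(f_1)$] $f\in C^1(\mathbb R)$ and $|F(s)|+|f(s)s|+|f'(s)s^2|\leq C\min\{|s|^p,|s|^q\}$, with $2<p<2^*<q$.
\item[$(f_2)$] For some $\theta>2$ one has $0<\theta F(s)\leq f(s)s<f'(s)s^2$ whenever $s\neq0$.
\item[$(f_3)$] $f$ is odd.
\end{itemize}
Let $\Omega$ and $V$ be invariant under a closed subgroup $G$ of $O(N)$, and let
$$\ell(G):=\min_{x\neq0}\#Gx$$
be the least cardinality of a nonzero orbit. If $\ell(G)=\infty$, compactness is restored and there are infinitely many sign-changing solutions \cite[Theorem 1.1]{cc}. The main theorem of that paper, \cite[Theorem 1.2]{cc}, deals with finite orbits. For radial $V$ and $\rn\smallsetminus\Omega\subset B_R$, it gives thresholds $\ell_1<\ell_2<\cdots$ such that, if $\ell(G)>\ell_m$, there are $m$ pairs of $G$-invariant solutions, $m-1$ of which change sign. These thresholds tend to infinity. Thus one obtains only finitely many solutions in a given domain, and only if it is sufficiently symmetric. For $N=3$ the finite values of $\ell(G)$ are bounded, so $m$ cannot be taken large.

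Our purpose is to remove the symmetry and, at the same time, to obtain \emph{infinitely many} sign-changing solutions. We need three further assumptions.
\begin{itemize}
\item[$(V_2)$] $V$ has compact support.
\item[$(f_4)$] $f'(s)/|s|^{q-2}\to(q-1)a_0$ as $s\to0$, for some $a_0>0$.
\item[$(f_5)$] The problem \eqref{eq:limit} has a positive radial solution $w$ which is nondegenerate: the solutions of $-\Delta\psi=f'(w)\psi$ in $D^{1,2}(\rn)$ are spanned by $\partial_1w,\dots,\partial_Nw$.
\end{itemize}
By Lemma \ref{lem:f5}, assumption $(f_5)$ follows from the others if $sf'(s)/f(s)$ is nonincreasing in $(0,\infty)$.

\begin{theorem}\label{thm:main1}
Assume $(V_1)$, $(V_2)$, $(f_1)$--$(f_5)$ and $V\geq0$. Then \eqref{eq:problem} has infinitely many sign-changing solutions in every exterior domain $\Omega$ of $\rn$, $N\geq3$.
\end{theorem}

As far as we know, this is new even for $V=0$. It follows from a more precise result, which also covers potentials of either sign. Fix a radial function $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{3/2}$. Fix $R$ such that $B_R$ contains $\rn\smallsetminus\Omega$ and the support of $V$, set $\chi_R:=\chi(\cdot/R)$, and define
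\begin{equation}\label{eq:kappa}
\kappa:=\min\Big\{\int_{\rn}(|\nabla\psi|^2+V\psi^2):\psi-(1-\chi_R)\in D^{1,2}_0(\Omega)\Big\}.
\end{equation}
By $(V_1)$ there is a unique minimizer $\psi_*$. If $V=0$, then $\kappa$ is the Newtonian capacity of $\rn\smallsetminus\Omega$.

\begin{theorem}\label{thm:main2}
Assume $(V_1)$, $(V_2)$ and $(f_1)$--$(f_5)$. Let the exterior domain $\Omega$ and the potential $V$ be invariant under a finite, possibly trivial, subgroup $G$ of $O(N)$. Suppose that
$$\kappa>0\qquad\text{or}\qquad\ell(G)\geq2.$$
Then, for every sufficiently large multiple $n$ of $\#G$, the problem \eqref{eq:problem} has a $G$-invariant sign-changing solution $u_n$ with at least $n+1$ nodal domains, and
$$\lim_{n\to\infty}\frac{I_V(u_n)}n=I_\infty(w)>0.$$
\end{theorem}

So, for these data and finite groups, the whole sequence of conditions $\ell(G)>\ell_m$ is replaced by $\ell(G)>1$, and by no condition at all if $\kappa>0$.

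\begin{examples}
\begin{itemize}
\item[$(a)$] The model nonlinearity $f(s)=|s|^{q-2}s/(1+|s|^{q-p})$ satisfies $(f_1)$--$(f_5)$ for all $2<p<2^*<q$, because $sf'(s)/f(s)$ decreases from $q-1$ to $p-1$. Hence $-\Delta u=f(u)$ has infinitely many nodal solutions in any exterior domain.
\item[$(b)$] If $\Omega=-\Omega$ and $V$ is even, Theorem \ref{thm:main2} applies with $G=\{\pm1\}$, whatever the sign of $V$.
\item[$(c)$] If the data are invariant under one of the groups $\mathbb Z_k\times O(N-2)$, $k\geq2$, considered in \emph{\cite{cc}}, it applies with the subgroup $G=\mathbb Z_k\times\{\pm1\}$.
\end{itemize}
\end{examples}

We do not know whether $(V_2)$, $(f_4)$ and $(f_5)$ can be dropped. Without them we only record an elementary complement to \cite{cc}, which is obtained with the tools of that paper.

\begin{proposition}\label{prop:general}
Under $(V_1)$ and $(f_1)$--$(f_3)$ alone, \emph{\cite[Theorem 1.2]{cc}} holds for $G$-invariant potentials that need not be radial, with $\ell_m=Cm(R+m)^{N-1}$. The constant $C$ depends only on $N$, $f$ and $\int|V^+|^{N/2}$.
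\end{proposition}

Let us describe the solutions $u_n$. Since $w$ decays like $|x|^{2-N}$, distant copies of $-w$ interact like equal Coulomb charges, and some external field is needed to keep them in equilibrium. The supercritical behavior of $f$ at zero provides it, in the form of a positive plateau of small height $\eps$ and large width $L$. After rescaling, the plateau is close to a solution of
$$-\Delta U=\lambda U^{q-1}-\lambda\mathbf 1_{B_1},\qquad U=1\text{ in }B_1,$$
in which $\lambda\mathbf 1_{B_1}$ represents the density of $n$ negative spikes. We locate the spikes and the obstacle by maximizing a reduced energy. The reaction of the plateau may turn the uniform density into a saddle point. To deal with this we add finitely many auxiliary variables, which describe smooth deformations of the cloud of spikes. They make the uniform density a strict local maximum, and they vanish at every critical point.

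Several ingredients come from elsewhere. The number of spikes is used as a parameter, as in Wei and Yan \cite{wy}. Maximizing over the positions of arbitrarily many spikes is the method of Cerami, Passaseo and Solimini \cite{cps} and of Ao and Wei \cite{aw} for nonsymmetric problems with positive mass. There, and in \cite{dwy}, the spikes are held by a slowly decaying potential, which is absent here. A reduction with a fixed number of spikes for a different, singularly perturbed, zero mass equation is carried out in \cite{de}. We glue by matching Cauchy data, as in \cite{pr}, on spheres whose radius has the critical order of \cite{cim}. Smearing point charges, and proving separation by relocating one of them, are standard techniques for Coulomb systems; see \cite{se}. The auxiliary variables and Lemma \ref{lem:quadratic} adapt the augmented Lagrangian and the second order conditions of optimization theory; see \cite{bs}.

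Section 2 is devoted to the spike and the plateau, and Section 3 to the local problems around a spike and around the obstacle. The reduced energy is constructed in Section 4 and maximized in Section 5. The results stated above are proved in Section 6.

\section{Two limit profiles}

From now on $G$ is finite, $\Omega$ and $V$ are $G$-invariant, and $(V_1)$, $(V_2)$, $(f_1)$--$(f_4)$ hold. We set $H:=D^{1,2}(\rn)$, and write $\|\cdot\|_*$ for the norm of $H'$ and $|\cdot|_s$ for that of $L^s$. The fundamental solution of $-\Delta$ is $\Gamma$, and $\Gamma(s)$ is its value for $|x|=s$. Quadratic forms are identified with the associated bilinear forms and operators.

We shall use two standard facts. Let $k$ be $f$ or a positive multiple of $|s|^{q-2}s$. Let $u\in H$ be positive and radial, with $-\Delta u=k(u)$ and $u'<0$ in $\{|x|>r_*\}$, where $r_*\geq0$.
\begin{itemize}
\item[$(R_1)$] $D^ju=O(|x|^{2-N-j})$ at infinity for $j=0,1,2$. Indeed, $u=O(|x|^{(2-N)/2})$ by the radial lemma. As $q>2^*$, each integration of the radial equation improves this exponent by a fixed amount, until $k(u)$ is integrable.
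\item[$(R_2)$] The radial solutions of $-\Delta\psi=k'(u)\psi$ in $\{|x|>r_*\}$ that belong to $H$ are proportional to each other. The solutions in $D^{1,2}_0(\{|x|>r_*\})$ with zero spherical means are combinations of the $\partial_ju$.
\end{itemize}
To see $(R_2)$, expand in spherical harmonics. In each mode, the constant Wronskian $r^{N-1}(\psi_1\psi_2'-\psi_1'\psi_2)$ of two finite energy solutions is integrable against $\dd r/r$ at infinity, by Hardy's inequality, so it is zero. Moreover, $-u'$ is a positive solution of the equation of degree one. The quadratic form of that equation is therefore nonnegative, and those of higher degree are positive.

\subsection{The spike}

The following lemma is proved by a classical oscillation argument; compare \cite{kw}.

\begin{lemma}\label{lem:f5}
If $\gamma(s):=sf'(s)/f(s)$ is nonincreasing in $(0,\infty)$, then $(f_5)$ holds.
\end{lemma}

\begin{proof}
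The minimum of $I_\infty$ on the radial Nehari manifold is attained at a positive solution $w$; see \cite[Theorems 1.1 and 3.8]{cc}. So $I_\infty''(w)\geq0$ on a hyperplane of radial functions. By $(R_2)$ it suffices to exclude a radial solution $\psi\neq0$ of $-\Delta\psi=f'(w)\psi$ in $H$. Testing this equation with $x\cdot\nabla w$ and with $w$ gives
$$\int f(w)\psi=0=\int f'(w)w\psi.$$
Thus $\psi$ changes sign. It is then a second radial eigenfunction of $-\Delta$ with weight $f'(w)>0$, and so it changes sign at exactly one radius $r_1$. The function $(\gamma(w)-\gamma(w(r_1)))f(w)\psi$ has constant sign and zero integral. Hence $\gamma$ is constant in $(0,w(0))$ and, by $(f_4)$, $-\Delta w=a_0w^{q-1}$. This contradicts the Pohozaev identity.
\end{proof}

\subsection{The plateau}

Minimize $\|u\|$ among the radial functions $u\in H$ with $\int_{|x|>1}|u|^q=1$. Since $q>2^*$, the radial lemma gives compactness, and there is a positive minimizer. It is constant in $B_1$. Dividing by this constant we obtain $U\in H\cap C^{1,1}$ and $\lambda>0$ such that $U=1$ in $B_1$, $U'<0$ for $|x|>1$, and
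\begin{equation}\label{eq:U}
-\Delta U=f_\infty(U)-\mu_\infty,\qquad f_\infty(s):=\lambda|s|^{q-2}s,\qquad\mu_\infty:=\lambda\mathbf 1_{B_1}.
\end{equation}
We set
$$M:=\int\mu_\infty,\qquad\vp_\infty:=\Gamma*f_\infty(U)=U+\Gamma*\mu_\infty,\qquad\Lambda:=2^N|\vp_\infty|_\infty>2^N.$$
To control translations, fix $\zeta(x):=\zeta_0(|x|)x$ with $0\leq\zeta_0\in C_c^\infty(6,7)$ and $\zeta_0\neq0$. Then $\int\zeta U=0$ and the matrix $(\int\zeta_j\partial_kU)$ is invertible. Define
$$Q(\psi):=\|\psi\|^2-\int f_\infty'(U)\psi^2-\Big|\int\zeta\psi\Big|^2,\qquad H_0:=\{\psi\in H:\psi\text{ is constant in }B_1\}.$$
The form $Q$ is a compact perturbation of $\|\cdot\|^2$.

\begin{lemma}\label{lem:H0}
The restriction of $Q$ to $H_0$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\psi\in H_0$ be $Q$-orthogonal to $H_0$. We have $\partial_kU\in H_0$, and differentiation of \eqref{eq:U} gives
$$\int\nabla\partial_kU\cdot\nabla\psi-\int f_\infty'(U)\partial_kU\,\psi=\int\mu_\infty\partial_k\psi=0.$$
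Hence $\int\zeta\psi=0$, and $-\Delta\psi=f_\infty'(U)\psi$ for $|x|>1$. Testing with radial functions in $H_0$, we see that the radial part $\bar\psi$ of $\psi$ satisfies
$$N\bar\psi'(1^+)+(q-1)\lambda\bar\psi(1)=0.$$
By $(R_2)$, $\bar\psi=t\big(\frac2{q-2}U+x\cdot\nabla U\big)$ in $\{|x|>1\}$, for some $t\in\mathbb R$. As $U''(1^+)=-\lambda$, this yields $t\big(\frac{2(q-1)}{q-2}-N\big)=0$. Since $q>2^*$, we have $\frac{2(q-1)}{q-2}<\frac{N+2}2<N$, so $t=0$. Now $(R_2)$ shows that $\psi$ is a combination of the $\partial_kU$, and $\int\zeta\psi=0$ forces $\psi=0$.
\end{proof}

Given a finite dimensional space $E\subset C_c^\infty(B_1,\rn)$ of vector fields with a scalar product, we define $P:H\to E$ and a quadratic form $\cQ$ on $H\times E$ by
$$(P\psi,X)_E:=\lambda\int X\cdot\nabla\psi,\qquad\cQ(\psi,X):=Q(\psi)+2(P\psi,X)_E-|X|_E^2.$$
The group $G$ acts on vector fields by $X\mapsto gXg^{-1}$.

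\begin{lemma}\label{lem:quadratic}
There is a $G$-invariant space $E$, with a $G$-invariant scalar product, such that $\cQ$ is invertible and $\mathcal B(\nu):=\langle(\nu,0),\cQ^{-1}(\nu,0)\rangle$ has the following property. For some $c_0,\delta_0>0$,
\begin{equation}\label{eq:quadratic}
\langle\mu-\mu_\infty,U\rangle-\tfrac12\mathcal B(\mu-\mu_\infty)\leq-c_0\|\mu-\mu_\infty\|_*^2
\end{equation}
for every compactly supported positive measure $\mu\in H'$ of mass $M$ with $\|\mu-\mu_\infty\|_*\leq\delta_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:H0} and the Fredholm alternative, $H=H_0\oplus H_1$, where $H_1$ is the $Q$-orthogonal complement of $H_0$. Take increasing finite dimensional $G$-invariant spaces $E_j\subset C_c^\infty(B_1,\rn)$ with dense union in $L^2(B_1,\rn)$, and give $E_j$ the scalar product $j^{-1}\int X\cdot Y$. Then $|P_j\psi|^2_{E_j}=j\lambda^2|\Pi_j\nabla\psi|_2^2$, where $\Pi_j$ is the $L^2$-projection onto $E_j$.

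We claim that $\widetilde Q:=Q+|P_j\cdot|_{E_j}^2$ is coercive on $H_1$ for some $j$. Otherwise there are unit vectors $\psi_j\in H_1$ with $Q(\psi_j)+|P_j\psi_j|_{E_j}^2\leq1/j$. Every weak limit of them has zero gradient in $B_1$, so it lies in $H_0\cap H_1=\{0\}$. But then $Q(\psi_j)\to1$, a contradiction.

Fix $E:=E_j$ for such a $j$. As $P=0$ on $H_0$, the spaces $H_0$ and $H_1$ are $\widetilde Q$-orthogonal, and $\widetilde Q$ is invertible. Eliminating $X$, we find that $\cQ$ is invertible and that $\mathcal B(\nu)=\langle\nu,\widetilde Q^{-1}\nu\rangle$. In particular, $\mathcal B$ is a compact perturbation of $\|\cdot\|_*^2$. If $\nu\neq0$ vanishes on $H_0$, then $\widetilde Q^{-1}\nu\in H_1$, so $\mathcal B(\nu)>0$.

Note that $\langle\mu-\mu_\infty,U\rangle=-\int(1-U)\dd\mu\leq0$. If \eqref{eq:quadratic} fails for all $c_0,\delta_0$, there are measures $\mu_j=\mu_\infty+t_j\nu_j$ as in the statement, with $\|\nu_j\|_*=1$, $t_j\to0^+$, $\nu_j\rightharpoonup\nu$ and
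$$\int(1-U)\dd\mu_j+\tfrac12t_j^2\mathcal B(\nu_j)\leq o(t_j^2).$$
So $\limsup\mathcal B(\nu_j)\leq0$ and $\int(1-U)\dd\mu_j=O(t_j^2)$. If $\psi\in C_c^\infty(\rn)$ is constant near $\overline B_1$, then $|\psi-\psi(0)|\leq C(1-U)$, and therefore
$$\langle\nu_j,\psi\rangle=t_j^{-1}\int(\psi-\psi(0))\dd\mu_j\to0.$$
These functions are dense in $H_0$, so $\nu$ vanishes on $H_0$. It follows that $\mathcal B(\nu_j)\to1-\|\nu\|_*^2+\mathcal B(\nu)>0$, a contradiction.
\end{proof}

We fix this space $E$ for the rest of the paper.

\section{Two Dirichlet problems in a large ball}

We now assume $(f_5)$ as well, and set $A:=\int f(w)\in(0,\infty)$. For $n\in\mathbb N$ we define the height $\eps$ and the width $L$ of the plateau by
\begin{equation}\label{eq:scales}
a_0L^2\eps^{q-2}=\lambda,\qquad\frac A{\eps L^{N-2}}=\frac Mn.
\end{equation}
Since $(q-2)(N-2)>4$, we have $\eps\to0$ and $L\to\infty$ as $n\to\infty$. Let $\delta>0$ be small, and define the radii $\vr$ and $r$ by
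\begin{equation}\label{eq:radius}
\frac Mn\Gamma(\vr)=\delta^3,\qquad r:=L\vr.
\end{equation}
Then $n\vr^{N-2}$ and $\eps r^{N-2}$ do not depend on $n$. Consequently,
\begin{equation}\label{eq:small}
r\to\infty,\qquad w(r)=O(\eps),\qquad n\vr^N\to0,\qquad\eps^{q-2}r^2\to0.
\end{equation}

The symbols $O$ and $o$ refer to the limit $n\to\infty$ with $\delta$ fixed, and are uniform in all other variables. We write $o_\delta(1)$ for a quantity whose absolute value has an upper limit, as $n\to\infty$, that tends to zero with $\delta$. Constants $C$ depend neither on $\delta$ nor on $n$. All statements are meant for $\delta$ small enough and $n\geq n(\delta)$.

Let $\omega$ be the normalized surface measure on the unit sphere $\sph$, and let $\cU:=\{h\in C(\sph):|h|_\infty<6\Lambda\}$. We identify functions on $\sph$ with functions on any other sphere by translation and dilation, and denote by $\hat h$ the harmonic extension of $h$ to $B_r$. With $Z:=\chi\nabla w$, we consider the problems
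\begin{align}
-\Delta w_0+Vw_0&=f(w_0)\ \text{ in }\Omega\cap B_r,& w_0-(1-\chi_R)\eps\hat h&\in H_0^1(\Omega\cap B_r),\label{eq:in0}\\
-\Delta w_1&=f(w_1)+\bc\cdot Z\ \text{ in }B_r,& w_1-\eps\hat h&\in H_0^1(B_r),\quad\int Zw_1=0,\label{eq:in1}
\end{align}
where $w_0$ is extended by zero outside $\Omega$ and $\bc\in\rn$ is unknown. For $i=0,1$ we put $W_i:=w_i-\eps\hat h$, $V_0:=V$, $V_1:=0$, and
$$\cN_i(h):=\frac{|\partial B_r|}A\,\partial_\bn W_i,\qquad\cI_i(h):=\int_{B_r}\Big(\frac12|\nabla W_i|^2+\frac12V_iw_i^2-F(w_i)\Big),\qquad e_i(h):=\frac{\cI_i(h)-\cI_i(0)}{A\eps},$$
where $\bn$ is the outer normal.

\begin{lemma}\label{lem:inner}
For $h\in\cU$ these problems have solutions with $|w_0|_\infty+|w_1+w|_\infty+|\bc|=O(\eps)$, which are $G$-equivariant $C^1$ functions of $h$. They have the following properties.
\begin{itemize}
\item[$(a)$] $e_i'(h)k=\int\cN_i(h)k\dd\omega$.
\item[$(b)$] $\cN_0(h)=o(1)$ and $\cN_1(h)=1+o(1)$ uniformly on $\sph$. Hence $e_0(h)=o(1)$ and $e_1(h)=\int h\dd\omega+o(1)$.
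\item[$(c)$] $\cN_i$ has Lipschitz constant $o(1)$ with respect to the norm of $L^2(\omega)$.
\item[$(d)$] $\cI_0(h)=o(1)$ and $\cI_1(h)=I_\infty(w)+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma_r$ be the Dirichlet Green operator of $B_r$. Functions on $B_r$ are extended by zero.

\emph{The spike.} For $w_1=\psi-w$, the problem \eqref{eq:in1} reads
\begin{equation}\label{eq:fixed}
\psi-\Gamma_r[f(w)-f(w-\psi)+\bc\cdot Z]=\eps\hat h+w(r),\qquad\int Z\psi=0.
\end{equation}
By $(R_1)$, $|f'(w)|\leq C(1+|x|)^{-4}$. So the operator
$$\mathcal L(\psi,\bc):=\Big(\psi-\Gamma*(f'(w)\psi+\bc\cdot Z),\ \int Z\psi\Big)$$
is a compact perturbation of the identity of $L^\infty(\rn)\times\rn$. If $\mathcal L(\psi,\bc)=0$, iteration gives $|\psi|\leq C(1+|x|)^{2-N}$ and $\psi\in H$. Testing with $\partial_jw$ yields $\bc=0$, and then $(f_5)$ and $\int Z\psi=0$ yield $\psi=0$. Thus $\mathcal L$ is invertible.

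Set $b(x):=(1+|x|)^{-4}+\eps^{q-2}$. If $|\psi|_\infty=O(\eps)$, then $f'(w-\psi)=O(b)$ and $f'(w-\psi)\to f'(w)$ uniformly. Splitting the integrals at a large fixed radius and using \eqref{eq:small}, we see that the derivative of the left-hand side of \eqref{eq:fixed} at such a $\psi$ is $\mathcal L+o(1)$ in operator norm. The contraction principle and the implicit function theorem give a locally unique solution $(\psi,\bc)=O(\eps)$, whose derivative with respect to $h$ is also $O(\eps)$.

By Green's formula,
$$A\int\cN_1(h)k\dd\omega=-\int_{B_r}(f(w_1)+\bc\cdot Z)\hat k,\qquad\text{where \ }f(w_1)=-f(w)+O(\eps b).$$
The spherical means of $\hat k$ equal $\int k\dd\omega$, and those of $|\hat k|$ are at most $\int|k|\dd\omega$. Since $\eps\int_{B_r}b=o(\eps r^{N-2})=o(1)$, we obtain $\cN_1=1+o(1)$. Differentiating the formula, we obtain in the same way that $\cN_1'(h)=o(1)$ as an operator on $C(\sph)$. Finally, $\int|\nabla W_1|^2=\int(f(w_1)+\bc\cdot Z)W_1\to\int f(w)w$ and $\int_{B_r}F(w_1)\to\int F(w)$. This gives $(d)$ for $i=1$.

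\emph{The obstacle.} Let $u$ solve $-\Delta u+Vu=s$ in $\Omega\cap B_r$, with $u=k$ on $\partial B_r$ and $u=0$ outside $\Omega$, in the sense of \eqref{eq:in0}. It exists and is unique by $(V_1)$. Set $m:=|k|_\infty+r^2|s|_\infty$ and
$$\tilde u:=u-(1-\chi_R)(\hat k+\Gamma_rs)\in H^1_0(\Omega\cap B_r).$$
The function $-\Delta\tilde u+V\tilde u$ is bounded by $Cm$ and supported in $B_{2R}$. So $\|\tilde u\|\leq Cm$. Local boundedness of the subsolution $|\tilde u|$, for which we use $r_0>N/2$, and the maximum principle outside $B_{2R}$ give $|\tilde u|\leq Cm(1+|x|)^{2-N}$. Therefore
$$|u|_\infty\leq Cm,\qquad r^{N-1}|\partial_\bn(u-\hat k)|\leq C(m+r^N|s|_\infty)\ \text{ on }\partial B_r.$$
Since $\eps^{q-2}r^2\to0$, the contraction principle gives a solution $w_0=O(\eps)$ of \eqref{eq:in0} with derivative $O(\eps)$, and $w_0=0$ for $h=0$. The second inequality shows that $\cN_0(h)$ and $\cN_0'(h)$ are $O(\eps+\eps^{q-1}r^N)=o(1)$ in the uniform norm.

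\emph{Conclusion.} For smooth $h$ we have $\int|\nabla W_i|^2=\int|\nabla w_i|^2-\eps^2\int|\nabla\hat h|^2$. Differentiating in a smooth direction $k$ and using the equations and the constraint $\int Zw_1=0$, we get $\cI_i'(h)k=\eps\int_{\partial B_r}k\,\partial_\bn W_i$. By density, $(a)$ holds, and the remaining parts of $(b)$ and $(d)$ follow. The operator $\cN_i'(h)$ is the Hessian of $e_i$, so it is symmetric. Being $o(1)$ in the uniform norm, it is $o(1)$ on $L^1(\omega)$ by duality, and on $L^2(\omega)$ by interpolation. This proves $(c)$.
\end{proof}

By $(c)$, the maps $\cN_i$ extend to all measurable $h$ with $|h|\leq5\Lambda$, and they still satisfy $(b)$ and $(c)$.

We shall measure forces by means of the stress tensor
\begin{equation}\label{eq:stress}
\bS(u):=\Big(\frac12|\nabla u|^2-F(u)\Big)I-\nabla u\otimes\nabla u,\qquad\operatorname{div}\bS(u)=(-\Delta u-f(u))\nabla u.
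\end{equation}
The distribution $\tau:=-\Delta w_0-f(w_0)$ in $B_r$ is supported in $B_R$. We call $\pi:=w_0-\Gamma*\tau\in C^1(B_r)$ the \emph{incident field}. It determines the force on the obstacle.

\begin{lemma}\label{lem:force}
Consider a sequence $n\to\infty$ and data $h_n\in\cU$. Set $\mathbf b:=\nabla\pi(0)$. Assume that $\pi(0)/\eps\to\gamma$, $\eps^{q-1}=o(|\mathbf b|)$, $\mathbf b=o(\eps)$, and $\nabla\pi=\mathbf b+o(|\mathbf b|)$ uniformly on compact sets. Then
$$-\int_{\partial B_{2R}}\bS(w_0)\bn=\eps\big(\kappa\gamma\,\mathbf b+o(|\mathbf b|)\big).$$
\end{lemma}

\begin{proof}
Let $s:=\Gamma*\tau$. By Caccioppoli's inequality $w_0/\eps$ is bounded in $H^1(B_{3R})$, so $s/\eps$ is bounded in $H$. Also, $\pi/\eps\to\gamma$ in $C^1_{\rm loc}$. If $s_\infty$ is a weak limit of $s/\eps$, then $\gamma+s_\infty$ belongs to $\gamma(1-\chi_R)+D_0^{1,2}(\Omega)$ and solves $-\Delta u+Vu=0$ in $\Omega$. So it equals $\gamma\psi_*$. Integrating by parts in \eqref{eq:kappa} over large balls gives $\kappa=\int_{\partial B_{2R}}\partial_\bn\psi_*$. As $s$ is harmonic outside $B_R$, we conclude that
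$$\int_{\partial B_{2R}}\partial_\bn s=\eps(\kappa\gamma+o(1)),\qquad\nabla s=O(\eps)\text{ on }\partial B_{2R}.$$
Since $F(w_0)=O(\eps^q)$, on $\partial B_{2R}$ we have
$$\bS(w_0)=\Big[\frac12|\nabla s|^2I-\nabla s\otimes\nabla s\Big]+\Big[(\nabla s\cdot\mathbf b)I-\nabla s\otimes\mathbf b-\mathbf b\otimes\nabla s\Big]+o(\eps|\mathbf b|).$$
The first bracket is divergence free and integrable outside $B_R$, so its flux is zero. For any smooth function $s$, the second one has divergence $-\mathbf b\Delta s$. Hence its flux is $-\mathbf b\int_{\partial B_{2R}}\partial_\bn s$.
\end{proof}

\section{A finite dimensional reduction}

We now measure lengths in units of $L$ and heights in units of $\eps$. Fix a smooth function $T$ with $T(s)=s$ for $|s|\leq4\Lambda$, $|T|\leq5\Lambda$ and $0\leq T'\leq1$. Set
$$f_n(s):=L^2\eps^{-1}f(\eps T(s)),\qquad F_n(s):=\int_0^sf_n.$$
By $(f_4)$ and \eqref{eq:scales}, $f_n'=(1+o(1))(f_\infty\circ T)'$ uniformly, and $|f_n'(s)|\leq C\min\{1,|s|^{2^*-2}\}$. Let $\bS_n$ be the tensor \eqref{eq:stress} with $F_n$ in place of $F$, and let $\omega_x$ be the normalized surface measure on $\partial B_\vr(x)$. By Newton's theorem and \eqref{eq:radius},
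\begin{equation}\label{eq:newton}
\tfrac Mn\Gamma*\omega_x=\min\big\{\tfrac Mn\Gamma(\cdot-x),\delta^3\big\}.
\end{equation}

A \emph{configuration} $y$ consists of points $y_0,\dots,y_{n'}$, with $n\leq n'\leq2n$, and weights $t_0=1$ and $t_i\in[0,1]$ such that $\sum_{i\geq1}t_i=n$. The point $y_0$ stands for the obstacle and the others for the spikes. It is \emph{simple} if $n'=n$, so that all weights are $1$. Other weights will only serve to interpolate between simple configurations. We set $\mu_y:=\frac Mn\sum_{i\geq1}t_i\omega_{y_i}$ and $\vartheta_y:=1-\sum_{i\geq0}t_i\mathbf 1_{B_\vr(y_i)}$, and we call $y$ \emph{admissible} if
$$|y_i|<5,\qquad|y_i-y_j|>6\vr\ \ (i\neq j),\qquad\|\mu_y-\mu_\infty\|_*<2\delta,\qquad|\Gamma*\mu_y|_\infty<2\Lambda.$$

Given an admissible $y$ and $(v,X)\in H\times E$ with $X$ small, we write
$$x_i:=y_i+X(y_i),\qquad h_i:=v|_{\partial B_\vr(x_i)},\qquad\beta:=\int\zeta v,$$
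and $\cN_i:=\cN_1$, $e_i:=e_1$ for $i\geq1$. We look for a solution $(v,X)$ of the system
\begin{align}
-\Delta v&=\vartheta_xf_n(v)+\beta\cdot\zeta-\nu,&\nu&:=\frac Mn\sum_{i\geq0}t_i\,\cN_i(T\circ h_i)\,\omega_{x_i},\label{eq:sys1}\\
(X,Y)_E&=\sum_{i\geq0}\bF_i\cdot Y(y_i)\quad\text{for all }Y\in E,&\bF_i&:=-\int_{\partial B_{2\vr}(x_i)}\bS_n(v)\bn.\label{eq:sys2}
\end{align}
If $v$ is continuous and $|v|\leq4\Lambda$, its energy is
\begin{equation}\label{eq:energy}
\frac12\|v\|^2-\int\vartheta_xF_n(v)-\frac12|\beta|^2-\frac12|X|_E^2+\frac Mn\sum_{i\geq0}t_ie_i(h_i).
\end{equation}
We also set $\vp:=\Gamma*(\vartheta_xf_n(v)+\beta\cdot\zeta)$, so that \eqref{eq:sys1} says that $v=\vp-\Gamma*\nu$. This section is devoted to the following result.

\begin{theorem}\label{thm:reduction}
There is $\sigma>0$, independent of $\delta$ and $n$, such that for every admissible $y$ the system \eqref{eq:sys1}--\eqref{eq:sys2} has exactly one solution with $\|v-U\|+|X|_E\leq\sigma$. It has the following properties.
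\begin{itemize}
\item[$(a)$] $\|v-U\|+|X|_E\leq C\delta$, $v$ is continuous, $|v|\leq4\Lambda$, $\Gamma*\mu_x\leq3\Lambda$, and
$$v=\vp-\Gamma*\mu_x+o(1)\ \text{ in }L^\infty(\rn),\qquad\vp=\vp_\infty+o_\delta(1)\ \text{ in }C^1(\rn).$$
\item[$(b)$] Let $\cE(y)$ be its energy and $d:=\mu_y-\mu_\infty$. There is a constant $\cE_\infty$ such that
$$\cE(y)=\cE_\infty+\langle d,U\rangle-\tfrac12\mathcal B(d)+o_\delta(1)\|d\|_*^2+o(1).$$
\item[$(c)$] $\cE$ is differentiable on the open set of simple admissible configurations, and
$$\nabla_{y_i}\cE(y)=(I+DX(y_i))^T\bF_i,\qquad i=0,\dots,n.$$
\end{itemize}
\end{theorem}

By uniqueness, the solution is equivariant, and $\cE$ is invariant, under $G$ and under relabeling of the spikes. A point of weight zero does not appear in \eqref{eq:sys1} and has $\bF_i=0$, so it may be deleted without changing the solution or $\cE$.

For the proof we pass to coordinates in which the spheres do not move with $X$. Define
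$$\widehat X:=X+\sum_{i\geq0}\chi\Big(\frac{\cdot-y_i}\vr\Big)(X(y_i)-X),\qquad\Phi:=\mathrm{id}+\widehat X.$$
The field $\widehat X$ is linear in $X$ and supported in $B_1$. It satisfies $|D\widehat X|\leq C|X|_E$ and $|\widehat X-X|\leq C\vr|X|_E$. For small $X$, the map $\Phi$ is a diffeomorphism that translates $B_{3\vr/2}(y_i)$ onto $B_{3\vr/2}(x_i)$, and $U\circ\Phi=U$. In the variable $z=(\tilde v,X):=(v\circ\Phi,X)$, the energy \eqref{eq:energy} becomes
$$\cJ(z):=\cK(z)+\frac Mn\sum_{i\geq0}t_ie_i(h_i),\qquad h_i=\tilde v|_{\partial B_\vr(y_i)},$$
where
\begin{equation}\label{eq:K}
\cK(z):=\int\Big(\frac12|(D\Phi)^{-T}\nabla\tilde v|^2-\vartheta_yF_n(\tilde v)\Big)\det D\Phi-\frac12\Big|\int\zeta\tilde v\Big|^2-\frac12|X|_E^2.
\end{equation}
The functional $\cK$ is of class $C^2$ near $z_\infty:=(U,0)$. Let
$$\cF(z):=\cK'(z)+(\tilde\nu(\tilde v),0),\qquad\tilde\nu(\tilde v):=\frac Mn\sum_{i\geq0}t_i\,\cN_i(T\circ h_i)\,\omega_{y_i}.$$
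By Lemma \ref{lem:inner}$(a)$, $\cF$ is the derivative of $\cJ$ along any segment on which $\tilde v$ is continuous and bounded by $4\Lambda$.

The equation $\cF(z)=0$ is equivalent to our system. Indeed, its first component is \eqref{eq:sys1}. Assume \eqref{eq:sys1}, keep $\tilde v$ fixed, and vary $\Phi$ with velocity $Y\circ\Phi$, where $Y\in C_c^\infty(B_6,\rn)$ is constant near each $\overline B_\vr(x_i)$. The tensor $\bS_n(v)$ is divergence free in $B_6$ outside these balls. So the derivative of the first integral in \eqref{eq:K} is
\begin{equation}\label{eq:variation}
\int\bS_n(v):DY=\sum_{i\geq0}\bF_i\cdot Y(x_i).
\end{equation}
This identifies the second component of $\cF(z)=0$ with \eqref{eq:sys2}.

\begin{lemma}\label{lem:close}
\begin{itemize}
\item[$(a)$] $\cK'(z_\infty)=(-\mu_\infty,0)+o(1)$, and $\|\cK''(z)-\cQ\|\leq\alpha(\|z-z_\infty\|)+o(1)$ near $z_\infty$, where $\alpha$ is independent of $\delta$, $n$ and $y$, and $\alpha(s)\to0$ as $s\to0$.
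\item[$(b)$] $\|\tilde\nu(\tilde v)-\mu_y\|_*=o(1)$, and $\tilde\nu:H\to H'$ has Lipschitz constant $o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a):$ The set where $\vartheta_y\neq1$ has measure $O(n\vr^N)=o(1)$. So the first two derivatives of $\cK$ with respect to $\tilde v$ at $z_\infty$ are $-\mu_\infty+o(1)$ and $Q+o(1)$. Since $U=1$ in $B_1$ and $D\widehat X=0$ in the balls, we have $\cK(U,X)=\cK(z_\infty)-\frac12|X|_E^2$. For the same reason, the mixed derivative at $z_\infty$ is
$$-f_n(1)\int\psi\operatorname{div}\widehat X=f_n(1)\int\widehat X\cdot\nabla\psi=(P\psi,X)_E+o(1)\|\psi\||X|_E.$$
Thus $\cK''(z_\infty)=\cQ+o(1)$. The estimate near $z_\infty$ follows from \eqref{eq:K}, the bound $|D\widehat X|\leq C|X|_E$, and the continuity of $u\mapsto(f_\infty\circ T)'(u)$ from $L^{2^*}$ to $L^{N/2}$.

$(b):$ The potential of $\bar\mu:=\mu_y+\frac Mn\omega_{y_0}$ is at most $3\Lambda$. The Schur test and duality give
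$$\|k\bar\mu\|_*^2=\iint\Gamma(x-x')k(x)k(x')\dd\bar\mu\dd\bar\mu\leq3\Lambda\int k^2\dd\bar\mu,\qquad\int\psi^2\dd\bar\mu\leq3\Lambda\|\psi\|^2.$$
Now apply statements $(b)$ and $(c)$ of Lemma \ref{lem:inner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
We use the norm $\|\tilde v\|+|X|_E$ on $H\times E$. By Lemma \ref{lem:close}, we can fix $\sigma$ so that $z\mapsto z-\cQ^{-1}\cF(z)$ has Lipschitz constant at most $\frac12$ in the ball of radius $2\sigma$ about $z_\infty$. In this ball,
\begin{equation}\label{eq:stability}
\|z-z'\|\leq C\|\cF(z)-\cF(z')\|.
\end{equation}
As $\cF(z_\infty)=(d,0)+o(1)$, the contraction principle gives a unique zero $z$ of $\cF$ in the ball, and
\begin{equation}\label{eq:z}
\|z-z_\infty+\cQ^{-1}(d,0)\|\leq o_\delta(1)\|d\|_*+o(1).
\end{equation}
For small $\sigma$, the norms $\|v-U\|$ and $\|\tilde v-U\|$ differ at most by a factor $2$. This proves existence, uniqueness and the first bound in $(a)$.

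$(a):$ The function $\vartheta_xf_n(v)+\beta\cdot\zeta-f_\infty(U)$ is bounded by $C$, and it is $o_\delta(1)$ in $L^{2N/(N+2)}$. By interpolation and H\"older's inequality, its potential $\vp-\vp_\infty$ is $o_\delta(1)$ in $C^1(\rn)$. The measure $\mu_x$ is the image of $\mu_y$ under $\Phi$, so $\Gamma*\mu_x\leq2\Lambda(1+C\delta)$. By Lemma \ref{lem:inner}$(b)$, $\Gamma*\nu=\Gamma*\mu_x+o(1)$. Since single layer potentials with bounded density are continuous, $(a)$ follows.

$(b):$ By Lemma \ref{lem:inner}$(b)$, $\cE(y)=\cK(z)+\langle\mu_y,\tilde v\rangle+o(1)$. Taylor's formula and Lemma \ref{lem:close} give
$$\cE(y)=\cE_\infty+\langle d,U\rangle+\langle d,\tilde v-U\rangle+\tfrac12\cQ(z-z_\infty)+o_\delta(1)\|z-z_\infty\|^2+o(1),$$
with $\cE_\infty:=\frac12\|U\|^2-\frac\lambda q\int U^q+M$. It remains to insert \eqref{eq:z}.

$(c):$ Here $n$ is fixed, and the Landau symbols refer to $y'\to y$. The diffeomorphism
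$$\Xi:=\mathrm{id}+\sum_{i\geq0}\chi\Big(\frac{\cdot-y_i}\vr\Big)(y_i'-y_i)$$
translates the balls of $y$ onto those of $y'$. If $(\tilde v',X')$ is the solution for $y'$, then $z':=(\tilde v'\circ\Xi,X')$ lies in the ball where \eqref{eq:stability} holds. It is a critical point of the functional $\cJ^{y'}$ obtained from $\cJ$ on replacing $\Phi$ by $\Phi_{y'}\circ\Xi$ in \eqref{eq:K}, where $\Phi_{y'}$ is the map associated with $y'$. This composition depends smoothly on $(y',X)$. Hence $\cF(z')=O(|y'-y|)$, and \eqref{eq:stability} gives $z'-z=O(|y'-y|)$. Integrating $\cF$ along the segment from $z$ to $z'$, we get $\cJ(z')-\cJ(z)=O(|y'-y|^2)$. Therefore
$$\cE(y')-\cE(y)=\cJ^{y'}(z')-\cJ(z)=\partial_{y'}\cJ^{y'}(z)\big|_{y'=y}\cdot(y'-y)+o(|y'-y|).$$
Moving $y_i$ with velocity $\dot y_i$ moves $x_i$ with velocity $(I+DX(y_i))\dot y_i$. So \eqref{eq:variation} yields the formula.
\end{proof}

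\section{A maximization problem for the spikes}

Let $n$ be a multiple of $\#G$, and label the spikes by the pairs $(g,l)\in G\times\{1,\dots,n/\#G\}$. A simple configuration is \emph{symmetric} if $y_0$ is fixed by $G$ and $y_{(g,l)}=gy_{(1,l)}$. Let $\cY$ be the compact set of symmetric configurations such that
\begin{gather*}
|y_0|\leq4,\qquad|y_i|\leq2\ \ (i\geq1),\qquad|y_i-y_j|\geq8\vr\ \ (0\leq i<j\leq n),\\
\|\mu_y-\mu_\infty\|_*\leq\delta,\qquad|\Gamma*\mu_y|_\infty\leq\Lambda.
\end{gather*}
Let $\cY'$ be the larger set in which the last bound is relaxed to $\frac32\Lambda$. For $y\in\cY'$ and $J\subset\{1,\dots,n\}$ we define, in terms of the solution given by Theorem \ref{thm:reduction},
$$v_J(x):=\vp(x)-\frac Mn\sum_{j\geq1,\ j\notin J}\Gamma(x-x_j),\qquad p_i:=v_{\{i\}}(x_i),\qquad p_i':=v_{[i]}(x_i)\geq p_i,$$
where $[i]$ is the set of labels of the orbit $Gy_i$. Thus $p_i$ is the background seen by the $i$-th spike. Our goal is to show that a maximizer can only touch the constraints that involve $y_0$.

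\begin{theorem}\label{thm:max}
The set $\cY$ is not empty. Every maximizer $y$ of $\cE$ on $\cY$ satisfies
$$\|\mu_y-\mu_\infty\|_*\leq\frac\delta2,\qquad|\Gamma*\mu_y|_\infty\leq\frac\Lambda2,\qquad|y_i|\leq\frac32\ \text{ and }\ p_i\geq\frac12\ \text{ for all }i\geq1.$$
Moreover, $\vr^{-1}\min_{1\leq i<j}|y_i-y_j|\to\infty$ as $n\to\infty$.
\end{theorem}

We need three lemmas. Set $a:=\frac12(|B_1|/n)^{1/N}$, so that $a/\vr\to\infty$. If $k$ points $\xi_j$ have mutual distances at least $a$, then
\begin{equation}\label{eq:sparse}
\frac Mn\sum_{j=1}^k\Gamma*\omega_{\xi_j}\leq\delta^3+C(k/n)^{2/N}.
\end{equation}
This follows from \eqref{eq:newton}, because for $j\geq2$ the $j$-th nearest of them to any given point is at distance at least $C^{-1}j^{1/N}a$ from it.

\begin{lemma}\label{lem:level}
The set $\cY$ is not empty. Every admissible $y$ with $\cE(y)\geq\max_\cY\cE$ satisfies
$$\cE(y)\leq\max_\cY\cE+C\delta^3\qquad\text{and}\qquad\|\mu_y-\mu_\infty\|_*\leq\delta/2.$$
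\end{lemma}

\begin{proof}
Let $D$ be an open fundamental domain for $G$ in $B_1\smallsetminus\{0\}$, cut out by a polyhedral cone. From a cubic lattice of suitable mesh $(2-o(1))a$, choose $n/\#G$ points of $D$ at distance at least $a$ from $\partial D$. Their orbits, together with $y_0:=0$, form a symmetric configuration $y$ with mutual distances at least $a$, and $\mu_y\to\mu_\infty$ weakly as measures.

For fixed $s>0$, \eqref{eq:sparse} shows that the points within distance $s$ of any $x$ contribute at most $\delta^3+Cs^2$ to $\Gamma*\mu_y(x)$. Hence $|\Gamma*(\mu_y-\mu_\infty)|_\infty\leq\delta^3+o(1)$, and so $\|\mu_y-\mu_\infty\|_*^2\leq2M\delta^3+o(1)$. It follows that $y\in\cY$. As $\langle\mu_y-\mu_\infty,U\rangle=0$, Theorem \ref{thm:reduction}$(b)$ gives $\max_\cY\cE\geq\cE_\infty-C\delta^3$.

On the other hand, the same theorem and \eqref{eq:quadratic} give $\cE(y)\leq\cE_\infty-\frac{c_0}2\|\mu_y-\mu_\infty\|_*^2+o(1)$ for every admissible $y$. Both assertions follow.
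\end{proof}

Given $y\in\cY'$, we call a point $\xi\in B_2$ \emph{free} if $|\xi-y_j|\geq8\vr$ for all $j\geq0$ and $|g\xi-\xi|\geq a$ for all $g\neq1$. The points of $B_2$ that are not free form a set of measure $o(1)$. We write $\xi^*:=\xi+X(\xi)$. The map $\xi\mapsto\xi^*$ is uniformly bi-Lipschitz and preserves $B_1$ and $B_2$.

\begin{lemma}\label{lem:average}
Let $y\in\cY'$, $\#J\leq\#G+1$ and $|x|\leq2$.
\begin{itemize}
\item[$(a)$] For each fixed $s\in(0,\frac12)$, \ $v_J(x)\leq\frac1{|B_s|}\int_{B_s(x)}v_\emptyset+Cs+o(1)$.
\item[$(b)$] $v_J(x)\leq U(x)+o_\delta(1)$.
\item[$(c)$] Outside a set of measure $o_\delta(1)$, every $\xi\in B_1$ is free and satisfies $v_\emptyset(\xi^*)\geq1-o_\delta(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $v_J-\vp$ is subharmonic, $|\nabla\vp|\leq C$, and the mean of $v_J-v_\emptyset$ over $B_s(x)$ is $O(1/n)$. This proves $(a)$. By \eqref{eq:newton} and Theorem \ref{thm:reduction}$(a)$, we have $v_\emptyset=v+o(1)=U+o_\delta(1)$ in $L^1(B_3)$. Now $(b)$ follows from $(a)$, and $(c)$ follows from Chebyshev's inequality.
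\end{proof}

\begin{lemma}\label{lem:move}
Let $y\in\cY'$, let $i\geq1$ and let $\xi$ be free. The configuration $y'$ obtained on replacing the orbit $Gy_i$ by $G\xi$ is admissible, and
$$\cE(y')-\cE(y)\geq\frac{M\#G}n\Big(v_\emptyset(\xi^*)-\frac{p_i+p_i'}2-o(1)\Big).$$
\end{lemma}

\begin{proof}
For $t\in[0,1]$, give weight $1-t$ to the points of $Gy_i$ and weight $t$ to those of $G\xi$. This changes $\mu_y$ by $O(n^{-1/2})$ in $H'$ and raises its potential by at most $\delta^3\#G$. So all these configurations are admissible. Their energy $\cE(t)$ goes from $\cE(y)$ to $\cE(y')$.

They have the same points, so the corresponding maps $\cJ_t$ and $\cF_t$ are affine in $t$. Only $2\#G$ balls and spheres contribute to $\partial_t\cF_t$, and $f_n$ and $\cN_1$ are bounded. Hence $\|\partial_t\cF_t\|=o(1)$. By \eqref{eq:stability}, the solution $z(t)$ has Lipschitz constant $o(1)$. As in the proof of Theorem \ref{thm:reduction}$(c)$, it follows that $\cE'(t)=(\partial_t\cJ_t)(z(t))$. The derivative of $\vartheta_y$ contributes $O(\vr^N)=o(1/n)$. Using Lemma \ref{lem:inner}$(b)$ and the $G$-invariance, we obtain
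$$\cE'(t)=\frac{M\#G}n\Big(\int v\dd\omega_{\xi^*}-\int v\dd\omega_{x_i}+o(1)\Big),$$
where $v$, $\xi^*$ and $x_i$ are taken at time $t$. By Theorem \ref{thm:reduction}$(a)$ and \eqref{eq:newton}, at each spike of the weighted configuration,
\begin{equation}\label{eq:mean}
\int v\dd\omega_{x_k}=\vp(x_k)-\frac Mn\sum_{j\geq1,\ j\neq k}t_j\Gamma(x_k-x_j)-t_k\delta^3+o(1).
\end{equation}

We may replace $\vp$ and the points on the right-hand side by their values at $t=0$. Indeed, $X$ varies by $o(1)$, so each distance $|x_k-x_j|$ varies by a factor $1+o(1)$, while the sum is at most $3\Lambda$. Also, $\tilde v$ is bounded in $H\cap L^\infty$ and varies by $o(1)$ in $H$, while $\Phi$ varies by $o(1)$ and only in $B_1$. Thus $v$ varies by $o(1)$ in $L^{2^*}$, and $\vp$ varies by $o(1)$ uniformly.

Since $a^{2-N}/n\to0$, the interaction among the new points is $o(1)$. As the weights are at most $1$, \eqref{eq:mean} now yields
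$$\int v\dd\omega_{\xi^*}\geq v_\emptyset(\xi^*)-t\delta^3-o(1),\qquad\int v\dd\omega_{x_i}=(1-t)p_i+tp_i'-(1-t)\delta^3+o(1),$$
where the right-hand sides refer to $y$. We integrate over $[0,1]$, and the terms with $\delta^3$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
We begin with an observation:
\begin{equation}\label{eq:good}
\text{if }y\in\cY'\text{ and }p_i\geq\tfrac12\text{ for all }i\geq1,\text{ then }|\Gamma*\mu_y|_\infty\leq\Lambda/2.
\end{equation}
Indeed, in that case $\frac Mn\sum_{j\geq1,\,j\neq i}\Gamma(x_i-x_j)\leq|\vp_\infty|_\infty$. As the points are $8\vr$ apart, on each sphere $\partial B_\vr(y_i)$ with $i\geq1$ we get
$$\Gamma*\mu_y\leq\delta^3+(8/7)^{N-2}(1+C\delta)|\vp_\infty|_\infty\leq\Lambda/2.$$
The maximum principle extends this bound to $\rn$.

Let $y$ be a maximizer, and suppose that $p_i<\frac12$ for some $i$. Relocating a single orbit might take us out of $\cY$, so we relocate several, one after the other. Assume that after $k\geq0$ steps we have a configuration in $\cY'$ with energy at least $\max_\cY\cE+\frac{kM}{20n}$, and that the points added so far have mutual distances at least $a$. By Lemma \ref{lem:level}, $k\leq C\delta^3n$. So the $a$-neighborhood of the added points has measure at most $C\delta^3$. By Lemma \ref{lem:average}, there is a free point $\xi$ outside this neighborhood with $v_\emptyset(\xi^*)\geq\frac78$, and $p_i'\leq\frac98$ for all $i$.

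If the current configuration has a spike with $p_i<\frac12$, we replace its orbit by $G\xi$. By Lemma \ref{lem:move}, the new configuration is admissible and the energy increases by at least $\frac M{20n}$, because $\frac78-\frac12(\frac12+\frac98)=\frac1{16}$. By Lemma \ref{lem:level}, its measure is within $\delta/2$ of $\mu_\infty$. By \eqref{eq:sparse}, its potential is at most $\Lambda+\delta^3+C\delta^{6/N}\leq\frac32\Lambda$. So it belongs to $\cY'$, and the procedure can be repeated.

The bound on $k$ shows that the procedure stops, at a configuration with $p_i\geq\frac12$ for all $i$. By \eqref{eq:good} it belongs to $\cY$, although its energy exceeds $\max_\cY\cE$. This contradiction shows that the maximizer $y$ satisfies $p_i\geq\frac12$ for all $i$. The two bounds on $\mu_y$ follow from \eqref{eq:good} and Lemma \ref{lem:level}.

Because of these bounds, a single relocation applied to $y$ does not leave $\cY$. Let $m:=\sup\{v_\emptyset(\xi^*):\xi\text{ is free}\}$. Lemmas \ref{lem:average} and \ref{lem:move} give
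\begin{equation}\label{eq:optimal}
1-o_\delta(1)\leq m\leq\frac{p_i+p_i'}2+o(1)\leq U(x_i)+o_\delta(1)\qquad\text{for all }i\geq1.
\end{equation}
As $U$ is strictly decreasing outside $B_1$, we get $|x_i|\leq\frac32$, and so $|y_i|\leq\frac32$.

Finally, $v_\emptyset\leq C$ everywhere, and $v_\emptyset\leq m$ in $B_2$ outside a set of measure $o(1)$. Letting $n\to\infty$ and then $s\to0$ in Lemma \ref{lem:average}$(a)$, we obtain $v_J(x_i)\leq m+o(1)$ whenever $\#J\leq\#G+1$. For $J=[i]$, this and \eqref{eq:optimal} give $p_i\geq m-o(1)$. For $J=\{i,j\}$ it then gives
$$\frac Mn\Gamma(x_i-x_j)=v_{\{i,j\}}(x_i)-p_i\leq o(1),$$
uniformly for $1\leq i<j\leq n$. In view of \eqref{eq:radius}, this is the last assertion.
\end{proof}

\section{The proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Fix a small $\delta$. Let $y$ maximize $\cE$ on $\cY$, and let $(v,X)$ be the corresponding solution. Since $y$ is simple, $v$ is harmonic in each ball $B_\vr(x_i)$. We insert the solutions of Lemma \ref{lem:inner} in these balls, setting
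$$u(L(x-x_0)):=\begin{cases}w_0(h_0)(L(x-x_0))&\text{if }x\in B_\vr(x_0),\\ w_1(h_i)(L(x-x_i))&\text{if }x\in B_\vr(x_i),\ i\geq1,\\ \eps v(x)&\text{otherwise.}\end{cases}$$
Then $u\in D_0^{1,2}(\Omega)$, and $u$ is $G$-invariant. In the variable $x$, the function $u/\eps$ is the sum of $v$ and of the rescaled functions $W_0/\eps$ and $W_1/\eps$, extended by zero. By \eqref{eq:scales}, these add the surface measures $\frac Mn\cN_i(h_i)\omega_{x_i}$ to $-\Delta v$, which cancel the term $-\nu$ in \eqref{eq:sys1}. Hence
\begin{equation}\label{eq:almost}
-\Delta u+Vu=f(u)+\sum_{i=1}^n\bc_i\cdot Z(\cdot-L(x_i-x_0))+\frac\eps{L^2}\,\beta\cdot\zeta\Big(x_0+\frac\cdot L\Big)\qquad\text{in }\Omega,
\end{equation}
where $\bc_i:=\bc(h_i)$. From \eqref{eq:stress} we derive
\begin{equation}\label{eq:forces}
\eps^2L^{N-3}\bF_0=-\int_{\partial B_{2R}}\bS(w_0(h_0))\bn,\qquad\eps^2L^{N-3}\bF_i=-\int(\bc_i\cdot Z)\nabla w_1(h_i)\quad(i\geq1).
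\end{equation}

Let $\nu'$ be the part of $\nu$ with $i\geq1$. By Theorem \ref{thm:max}, the potential of all spikes except the $i$-th is bounded and harmonic in a ball about $x_i$ whose radius, divided by $\vr$, tends to infinity. So its gradient is $o(1/\vr)$ in $B_{10\vr}(x_i)$. Together with \eqref{eq:newton} and Lemma \ref{lem:inner}$(b)$, this gives
\begin{equation}\label{eq:near}
(\vp-\Gamma*\nu')(x_i+\vr\xi)=p_i-\delta^3|\xi|^{2-N}+o(1),
\end{equation}
uniformly for $1\leq|\xi|\leq10$ and in $C^1$ for $2\leq|\xi|\leq10$.

\medskip
\emph{Step 1. The constraints on $y_0$ are not active.} If $G$ contains some $g\neq1$, then $2|y_i-y_0|\geq|y_i-gy_i|$, so $|y_i-y_0|>8\vr$ by Theorem \ref{thm:max}. If $\ell(G)\geq2$, then also $y_0=0$, and we are done. So we assume that $\kappa>0$, and that some constraint on $y_0$ is active along a sequence $n\to\infty$.

Write the function obtained from $v$ by inserting only $w_0$ as the potential of its Laplacian. This shows that the incident field is
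$$\pi(L(x-x_0))=\eps\,(\bar\vp-\Gamma*\nu')(x),\qquad x\in B_\vr(x_0),$$
where $\bar\vp-\vp$ is the potential of the bounded function $L^2\eps^{-1}f(w_0(L(\cdot-x_0)))\mathbf 1_{B_\vr(x_0)}$. Thus $\bar\vp=\vp+o(1)$ in $C^1$. The gradients $\nabla\bar\vp$ are equicontinuous, because $\bar\vp$ and $\Delta\bar\vp$ are bounded.

Suppose that $|y_0|=4$. Then $x_0=y_0$, and $\nu'=(1+o(1))\mu_x$ is supported in $B_2$. Since $\|\mu_y-\mu_\infty\|_*\leq\delta$ and $|x_i-y_i|\leq C\delta$, we have $\bar\vp-\Gamma*\nu'=U+o_\delta(1)$ in $C^1(B_1(y_0))$, with equicontinuous gradients. Recall that $\eps^{q-1}=O(\eps/L^2)$. So, along a subsequence, Lemma \ref{lem:force} applies with $\gamma>0$ and
$$\mathbf b=\frac\eps L\big(\nabla U(y_0)+o_\delta(1)\big).$$
By \eqref{eq:forces} and Theorem \ref{thm:reduction}$(c)$, $\nabla_{y_0}\cE\cdot y_0<0$. Moving $y_0$ slightly towards the origin increases $\cE$ within $\cY$, which is impossible.

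Suppose now that $|y_0-y_i|=8\vr$ for some $i\geq1$. Then $G$ is trivial and, by Theorem \ref{thm:max}, no other constraint is active. Let $\xi_0:=(x_0-x_i)/\vr$. By \eqref{eq:near} and \eqref{eq:small}, along a subsequence Lemma \ref{lem:force} applies with $\gamma\geq\frac12-\delta^3>0$ and
$$\mathbf b=\frac\eps r\big((N-2)\delta^3|\xi_0|^{-N}\xi_0+o(1)\big).$$
As $|DX|\leq C\delta$, it follows that $\nabla_{y_0}\cE\cdot(y_0-y_i)>0$. Moving $y_0$ slightly away from $y_i$ increases $\cE$ within $\cY$, which is again impossible.

\medskip
\emph{Step 2. The function $u$ is a solution.} By Step 1 and Theorem \ref{thm:max}, $y$ is a local maximizer of $\cE$ in the linear space of symmetric configurations. This is the fixed point space of an orthogonal action of $G$ on $(\rn)^{n+1}$ that leaves $\cE$ invariant. Hence $\nabla\cE(y)=0$, and Theorem \ref{thm:reduction}$(c)$ gives $\bF_i=0$ for all $i\geq0$.

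Integrating by parts, we see that the matrix with entries $\int Z_j\partial_kw_1=-\int\chi\,\partial_jw\,\partial_kw+O(\eps)$ is invertible. So \eqref{eq:forces} yields $\bc_i=0$ for all $i$. Next we integrate $\operatorname{div}\bS_n(v)=(\beta\cdot\zeta)\nabla v$ outside the balls $B_{2\vr}(x_i)$. As $\bS_n(v)$ is integrable, there is no flux at infinity, and we obtain
$$\int(\beta\cdot\zeta)\nabla v=\sum_{i\geq0}\bF_i=0.$$
Since $\|v-U\|\leq C\delta$, the matrix $(\int\zeta_j\partial_kv)$ is invertible, and $\beta=0$. By \eqref{eq:almost}, $u_n:=u$ solves \eqref{eq:problem}.

\medskip
\emph{Step 3. Nodal domains and energy.} By \eqref{eq:near} and Lemma \ref{lem:inner}$(b)$, $v=p_i-\delta^3+o(1)>0$ on $\partial B_\vr(x_i)$ for every $i\geq1$. At the center of the corresponding ball, $u_n=-w(0)+O(\eps)<0$. Each of these $n$ disjoint balls therefore contains a negative nodal domain, and there is also a positive one. Finally, since $v$ is harmonic in the balls,
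$$I_V(u_n)=\eps^2L^{N-2}\Big(\frac12\|v\|^2-\int\vartheta_xF_n(v)\Big)+\cI_0(h_0)+\sum_{i=1}^n\cI_1(h_i).$$
The first term is $O(n\eps)$ by \eqref{eq:scales}. Lemma \ref{lem:inner}$(d)$ now gives $I_V(u_n)=n(I_\infty(w)+o(1))$, and $I_\infty(w)>0$ by $(f_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
As $V\geq0$, we have $\kappa\geq0$. If $\kappa>0$, we apply Theorem \ref{thm:main2} with the trivial group. If $\kappa=0$, then $\psi_*\equiv1$. Hence $V=0$ and $\chi_R\in D_0^{1,2}(\Omega)$, which implies that $D_0^{1,2}(\Omega)=D^{1,2}(\rn)$. In this case \eqref{eq:problem} is the limit problem, which has infinitely many radial sign-changing solutions by \cite[Theorem 1.1]{cc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Here $G$ is any closed subgroup of $O(N)$ that leaves $\Omega$ and $V$ invariant. Let $c_\infty$ be the ground state energy of \eqref{eq:limit}. Theorems 2.2 and 3.8 of \cite{cc} give the following statement. If $W\subset C_c^\infty(\Omega)$ is an $m$-dimensional space of $G$-invariant functions and $\sup_WI_V<\ell(G)c_\infty$, then there are $m$ pairs of $G$-invariant solutions with energy at most $\sup_WI_V$. One pair contains a positive solution of least energy among the nontrivial $G$-invariant ones, and the other pairs change sign.

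Fix $0\neq\eta\in C_c^\infty(0,1)$ and let $W_m$ be spanned by the functions $\eta_j(x):=\eta(|x|-R-j)$, $j=1,\dots,m$. By $(f_2)$, $F(s)\geq C^{-1}|s|^\theta-C$. Together with the H\"older and Sobolev inequalities, this gives
$$I_V(t\eta_j)\leq(R+j)^{N-1}(Ct^2-C^{-1}|t|^\theta+C)\leq C(R+j)^{N-1}.$$
The supports are disjoint, so $\sup_{W_m}I_V\leq\ell_mc_\infty$ for a suitable constant in the definition of $\ell_m$. If $\ell(G)>\ell_m$, we apply the statement above to $W_1,\dots,W_m$ and choose a new pair at each stage. The $j$-th pair has energy at most $\ell_jc_\infty$, as in \cite[Theorem 1.2]{cc}.
\end{proof}

\end{document}
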